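\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\newcommand{\sTor}{\underline{\mathrm{Tor}}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bC}{\mathbf{C}}
\title{Mukai flops and twisted differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center}
{\bf Introduction}
\end{center}

A flop is expected to leave the bounded derived category of coherent sheaves unchanged. For the Mukai flop, the basic birational transformation of symplectic manifolds, this was proved by Namikawa [Na] and by Kawamata [Ka]. This note gives a short proof which takes place on the given varieties, and which treats a single flop and a family of flops at once.

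Let $Z$ be a smooth complex variety, and let $Z\to\bar Z$ contract a $\bP^m$-bundle $W\subset Z$ to its base $S$. Suppose that the normal bundle of $W$ restricts to $\Omega^1_{W_s}$ on each fibre $W_s$. The Mukai flop $Z^+\to\bar Z$ replaces $W$ by the dual bundle $W^+$. Write $u$ and $u^+$ for the projections of $\hat Z:=Z\times_{\bar Z}Z^+$. We shall show that
$$\Psi:=\bR u^+_*\circ\bL u^*:D(Z)\to D(Z^+)$$
is an equivalence (Theorem (3.1)). This contains both [Na, Theorem (4.4)], where $S$ is a point, and [Na, Theorem (5.1)].

The proof rests on one formula. For $a,b\ge0$ with $a+b=m$,
$$\Psi\big(\Omega^a_{W_s}(-b)\big)\cong\Omega^b_{W^+_s}(b)[b-a].$$
It comes from the Koszul complex of a sequence $(t,0,\dots,0)$ (\S 2). Applied on both sides of the flop, it shows that the left adjoint of $\Psi$ brings each of these sheaves back to itself. They have only scalar endomorphisms, so the adjunction morphism is an isomorphism on them. They resolve the points of $W_s$, so the theorem follows (\S 3). In \S 1 we fix notation and verify that $\hat Z$ is a normal crossing variety. This fact is stated without proof in [Na], and a reader who grants it may skip the proof of Lemma (1.3).

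The earlier proofs known to us pass through a model. Namikawa computes with line bundles on a compactification of $T^*\bP^m$, and transfers the result by an isomorphism of formal neighbourhoods. For families he adds a further argument, using Orlov's uniqueness theorem for kernels. Kawamata realizes the flop, locally, as a hypersurface section of a standard flop, and applies the theorem of Bondal and Orlov [B-O]; see also [Hu, \S 11.4]. For $T^*\bP^m$ itself there are also approaches by categorical $\mathfrak{sl}_2$ actions [C-K-L], by tilting bundles [Ha] and by mutations [Mo]. We need no normal form for a neighbourhood of $W$, no deformation, and no previously known equivalence or semiorthogonal decomposition. Nor do we compute any higher Ext group on $Z$ or $Z^+$.

The ingredients are classical. Testing a functor on points is the method of [B-O] and [Br 1]. Lemma (2.1) is a case of the excess intersection formula [SGA 6, VII]; compare [Hu, Chapter 11] for smooth blowing-ups. Our test sheaves are Beilinson's [Be]. On the model they are dual to the line bundles used in [Na], [Ka] and [Ha], as simple modules are dual to projective ones, and their counterparts for flops of curves appear in [Br 2] and [V]. The point of this note is that their images can be found directly, and that this suffices.

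\begin{center}
{\bf \S 1.}
\end{center}

(1.1) We work over $\bC$, and points are closed points. We write $D(X)$ for the bounded derived category of coherent sheaves on $X$. A sheaf on a closed subvariety is identified with its direct image.

Let $Z$ be a smooth variety and $f:Z\to\bar Z$ a contraction, that is, a proper birational morphism onto a normal variety. Assume that $f$ is an isomorphism over the complement of a smooth closed subvariety $S$, and that $W:=f^{-1}(S)_{\rm red}$ is a $\bP^m$-bundle over $S$ with $m\ge2$. Assume that $N_{W/Z}|_{W_s}\cong\Omega^1_{W_s}$ for all $s\in S$.

Let $p:\tilde Z\to Z$ be the blowing-up along $W$. Its exceptional divisor $E$ is the incidence divisor in
$$P:=W\times_SW^+,$$
where $W^+\to S$ is the dual bundle. The Mukai flop is a contraction $f^+:Z^+\to\bar Z$, with $Z^+$ smooth and containing $W^+$, such that $\tilde Z$ is also the blowing-up $p^+:\tilde Z\to Z^+$ along $W^+$. Here $f^+p^+=fp$, the exceptional divisor of $p^+$ is $E$, and $p^+|_E$ is the projection to $W^+$.

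Define $\hat Z$, $u$, $u^+$ and $\Psi$ as in the Introduction. Then $P$ is a closed subscheme of $\hat Z$, and $(p,p^+)$ maps $\tilde Z$ to $\hat Z$. Let $\pi:P\to W$ be the projection, and let $C$ and $C^+$ be the conormal bundles of $W$ and $W^+$.
\vspace{0.15cm}

(1.2) Fix $s\in S$. View $W_s$ as the space of lines $\ell$, and $W^+_s$ as the space of hyperplanes $H$, in a vector space $V$ of dimension $m+1$. We use the same letters for the tautological bundles $\ell=\cO_{W_s}(-1)$ and $H=\Omega^1_{W^+_s}(1)$. Then $E_s=\{\ell\subset H\}$, and
$$C|_{W_s}=\sHom(\ell,V/\ell),\qquad \cO_{E_s}(-E)=\sHom(\ell,V/H)|_{E_s},$$
$$C^+|_{W^+_s}=\sHom(H,V/H).$$
The first equality is our assumption, the second describes the tautological quotient of $C$, and the third follows by direct image to $W^+_s$. In particular, the situation is symmetric in $Z$ and $Z^+$.

On $P_s$ the map $H\to V/\ell$ is bijective off $E_s$, hence injective as a map of sheaves. It has the same cokernel as $\ell\to V/H$, which is the equation of $E_s$. So we have an exact sequence
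$$0\to\sHom(\ell,H)\to\sHom(\ell,V/\ell)\to\cO_{E_s}(-E)\to0.\leqno(*)$$
Put
$$K:=\operatorname{Ker}[\pi^*C\to\cO_E(-E)].$$
This is a vector bundle of rank $m$ on $P$. Since $E$ is flat over $S$, the sequence $(*)$ gives
$$K|_{P_s}=\sHom(\ell,H)=\cO_{W_s}(1)\boxtimes\Omega^1_{W^+_s}(1).$$

The next lemma says that $\hat Z$ is locally $\{th=0\}$, with branches $P=\{t=0\}$ and $\tilde Z=\{h=0\}$.
\vspace{0.15cm}

{\bf Lemma (1.3)}. {\em Let $J\subset\cO_{\hat Z}$ be the ideal sheaf of $P$.}

(1) {\em We have $J=I_W\cO_{\hat Z}$, and the surjection $\pi^*C\to J/J^2$ has kernel $K$.}

(2) {\em For each $x\in P$ there are $t,h\in\cO_{\hat Z,x}$ such that $h|_P$ is a local equation of $E$ in $P$, and}
$$J_x=(t),\qquad\Ann(t)=(h),\qquad(t)\cap(h)=0.$$

{\em Proof}. (1): We may assume that $\bar Z$ is affine. Since $E_s$ is a divisor of type $(1,1)$ in $\bP^m\times\bP^m$, the sheaf $\cO_{E_s}(-kE)=\cO_{E_s}(k,k)$ has no higher cohomology for $k\ge1$. Hence neither has $\cO_E(-kE)$. The line bundle $\cO_{\tilde Z}(-E)$ is ample, being ample on the fibres over $\bar Z$. Thus $H^1(\tilde Z,\cO(-kE))=0$ for $k\gg0$, and by descending induction for $k=2$. Therefore both maps
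$$H^0(\tilde Z,\cO(-E))\to H^0(E,\cO_E(-E))\to H^0(E_s,\cO_{E_s}(-E))$$
are surjective, the second by base change. As $\bar Z$ is normal, the first group is the ideal $I_S$ of $S$.

Each $\alpha\in\End(V)$ induces a map $\ell\to V/H$ on $E_s$. Lift it to $z_\alpha\in I_S$, linearly in $\alpha$. By (1.2), the classes of $z_\alpha$ in $C|_{W_s}$ and $C^+|_{W^+_s}$ are the maps $\ell\to V/\ell$ and $H\to V/H$ induced by $\alpha$. These generate the two bundles. Since $s$ is arbitrary, Nakayama's lemma gives $I_S\cO_Z=I_W$ and $I_S\cO_{Z^+}=I_{W^+}$. Hence $J=I_W\cO_{\hat Z}=I_{W^+}\cO_{\hat Z}$.

Pulling back functions along $\tilde Z\to\hat Z\to Z$, we get surjections
$$\pi^*C\to J/J^2\to\cO_E(-E).$$
The map $\End(V)\otimes\cO_{P_s}\to(J/J^2)|_{P_s}$ given by the $z_\alpha$ factors through $\sHom(\ell,V/\ell)$, and also through $\sHom(H,V/H)$. The subbundle $\sHom(V,H)$ has image $\sHom(\ell,H)$ in the former and image zero in the latter. So the first surjection kills $\sHom(\ell,H)$ on $P_s$. By $(*)$, the second surjection is an isomorphism on each $P_s$. Its target is flat over $S$, so it is an isomorphism.

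(2): Put $R:=\cO_{\hat Z,x}$. By (1) and Nakayama's lemma, $J_x$ is generated by one element $t$. Lift a local equation of $E\subset P$ to $h_0\in R$. By (1) again, $h_0t=ct^2$ for some $c\in R$. Put $h:=h_0-ct$, so that $ht=0$. If $rh\in(t)$, then $r\in(t)$ because $h|_P$ is not a zero-divisor, and so $rh=0$. Thus $(t)\cap(h)=0$.

If $x\notin E$, then $h$ is a unit and $t=0$, and we are done. If $x\in E$, let $\mathfrak a$ be the kernel of $R\to\cO_{\tilde Z,x}$. On $\tilde Z$ the function $t$ is an equation of $E$, hence not a zero-divisor. So $(h)\subset\Ann(t)\subset\mathfrak a$. An element of $\mathfrak a$ vanishes on $E$, so it has the form $rh+r't$, and then $r'\in\mathfrak a$. Thus $\mathfrak a=(h)+t\mathfrak a$, and $\mathfrak a=(h)$ by Nakayama's lemma.

\begin{center}
{\bf \S 2.}
\end{center}

In this section we prove the formula of the Introduction.
\vspace{0.15cm}

{\bf Lemma (2.1)}. {\em For a coherent sheaf $G$ on $W$ and $j\ge0$, we have}
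$$L_ju^*G\cong\pi^*G\otimes\wedge^jK.$$

{\em Proof}. First let $G=\cO_W$. The surjection $\cO_{\hat Z}\to\cO_P$ induces a map
$$\rho:L_ju^*\cO_W=\sTor^{\cO_Z}_j(\cO_W,\cO_{\hat Z})\to\sTor^{\cO_Z}_j(\cO_W,\cO_P)=\wedge^j\pi^*C$$
of sheaves supported on $P$. We claim that $\rho$ is injective with image $\wedge^jK$.

Let $x\in P$ and $R:=\cO_{\hat Z,x}$, and take $t,h$ as in (1.3). At $x$, the source of $\rho$ is the homology of the Koszul complex over $R$ of $m$ local equations of $W$, and $\rho$ is reduction modulo $t$. These equations generate the ideal $(t)$ of the local ring $R$. So, in a suitable basis $e_1,\dots,e_m$ of $R^m$, they become $(t,0,\dots,0)$. The complex is then the tensor product of
$$Re_1\stackrel{t}{\longrightarrow}R$$
with the exterior algebra on $e_2,\dots,e_m$, which has zero differential. The homology groups of the first factor are $R/(t)=\cO_{P,x}$ and $(h)e_1$, and the latter injects into $\cO_{P,x}e_1$. Hence $\rho$ is injective, and its image is the $j$-th exterior power of the $\cO_{P,x}$-module with basis $he_1,e_2,\dots,e_m$. This module is the kernel of $\pi^*C\to J/J^2$ at $x$, which is $K_x$. The claim follows.

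The sheaves $\wedge^jK$ are flat over $W$. So, for any $G$, the change of rings spectral sequence
$$\sTor^{\cO_W}_i(G,L_ju^*\cO_W)\Rightarrow L_{i+j}u^*G$$
is concentrated in $i=0$. This proves the lemma.
\vspace{0.15cm}

{\bf Proposition (2.2)}. {\em Let $s\in S$, and let $a,b\ge0$ with $a+b=m$. Then}
$$\Psi\big(\Omega^a_{W_s}(-b)\big)\cong\Omega^b_{W^+_s}(b)[b-a].$$

{\em Proof}. Put $G:=\Omega^a_{W_s}(-b)$. By (2.1) and (1.2), we have $L_ju^*G\cong G(j)\boxtimes\Omega^j_{W^+_s}(j)$. This gives a spectral sequence
$$E_2^{i,-j}=R^iu^+_*L_ju^*G=H^i\big(\bP^m,\Omega^a(j-b)\big)\otimes\Omega^j_{W^+_s}(j)\ \Rightarrow\ \mathcal H^{i-j}(\Psi G).$$
Here $0\le j\le m$, so $a-m\le j-b\le a$. By Bott's formula [Bo], for $a-m\le k\le a$ the group $H^i(\bP^m,\Omega^a(k))$ is $\bC$ when $(i,k)=(a,0)$, and zero otherwise. So the only non-zero term is $E_2^{a,-b}=\Omega^b_{W^+_s}(b)$.

\begin{center}
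{\bf \S 3.}
\end{center}

{\bf Theorem (3.1)}. {\em In the situation of (1.1), the functor $\Psi:D(Z)\to D(Z^+)$ is an equivalence.}
\vspace{0.15cm}

We prove this in three steps.
\vspace{0.15cm}

(3.2) {\em The adjoints}. Put $\Psi^+:=\bR u_*\circ\bL(u^+)^*$, and write $A^\vee$ for the derived dual of $A$ on $Z$ or on $Z^+$. For $A\in D(Z)$ and $B\in D(Z^+)$, the projection formula gives
$$\Hom(B,\Psi A)=H^0\big(\hat Z,\bL(u^+)^*B^\vee\otimes^{\bL}\bL u^*A\big)=\Hom\big(\Psi^+(B^\vee)^\vee,A\big).$$
So $\Psi'(B):=\Psi^+(B^\vee)^\vee$ is a left adjoint of $\Psi$.

There is also a right adjoint $\Psi''$, of which we use only the existence. If the varieties are projective, it is obtained from $\Psi'$ by Serre duality. In general it is $\bR u_*\circ(u^+)^!$, by Grothendieck duality for $u^+$, which is proper and of finite Tor-dimension.
\vspace{0.15cm}

(3.3) {\em The counit $\epsilon:\Psi'\Psi\to\mathrm{id}$ is an isomorphism on $\cO_z$ for every $z\in Z$.}

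Suppose that $\End(G)=\bC$ and that $\Psi'\Psi G\cong G$ by some isomorphism. Then $\Psi G\ne0$. The morphism $\epsilon_G$ is adjoint to the identity of $\Psi G$, so it is non-zero, and hence it is an isomorphism. This applies to $G=\cO_z$ for $z\notin W$, since $u$ and $u^+$ are isomorphisms over $\bar Z\setminus S$.

It also applies to $G=\Omega^a_{W_s}(-b)$ with $a+b=m$. Indeed, $\End(\Omega^a_{\bP^m})=\bC$ by [Be]. Put $G^+:=\Omega^a_{W^+_s}(-b)$, and let $c$ be the common codimension of $W_s\subset Z$ and $W^+_s\subset Z^+$. The normal bundle of $W^+_s$ in $Z^+$ has determinant $\Omega^m_{W^+_s}$. So duality for this embedding gives
$$\big(\Omega^b_{W^+_s}(b)\big)^\vee\cong\sHom_{W^+_s}\big(\Omega^b(b),\Omega^m\big)[-c]\cong G^+[-c].$$
Put $d:=a-b-c$. By (2.2) and its symmetric version,
$$(\Psi G)^\vee\cong G^+[d],\qquad(\Psi^+G^+)^\vee\cong G[d].$$
Hence $\Psi'\Psi G\cong(\Psi^+G^+[d])^\vee\cong G$, and $\epsilon_G$ is an isomorphism.

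Finally, a point $z\in W_s$ is the zero scheme of a section of $V/\ell$. Its Koszul resolution is
$$0\to\Omega^m_{W_s}(m)\to\dots\to\Omega^1_{W_s}(1)\to\cO_{W_s}\to\cO_z\to0.\leqno(**)$$
After a twist by $\cO_{W_s}(-m)$, this resolves $\cO_z$ by the sheaves $G$ just considered. The objects on which $\epsilon$ is an isomorphism form a triangulated subcategory, so $\cO_z$ is among them.
\vspace{0.15cm}

(3.4) {\em End of the proof}. On a smooth variety, a bounded coherent complex $Q$ with $\Hom(\cO_z[i],Q)=0$ for all $z$ and $i$ is zero. Indeed, $\cO_z^\vee$ is a shift of $\cO_z$, so all derived fibres of $Q$ vanish.

Let $A\in D(Z)$. By (3.3), the map
$$\Hom(\cO_z[i],A)\to\Hom(\Psi\cO_z[i],\Psi A)=\Hom(\cO_z[i],\Psi''\Psi A)$$
is bijective for all $z$ and $i$. So the cone of the unit $A\to\Psi''\Psi A$ is zero, and $\Psi$ is fully faithful.

The essential image of $\Psi$ is therefore a triangulated subcategory. It contains $\cO_y$ for $y\in Z^+\setminus W^+$, and it contains all the sheaves $\Omega^b_{W^+_s}(b)$ by (2.2). By the resolution $(**)$ on $W^+_s$, it contains $\cO_y$ for every $y\in Z^+$.

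Now let $B\in D(Z^+)$, and let $Q$ be the cone of $\Psi\Psi''B\to B$. Full faithfulness gives $\Psi''Q=0$, that is, $\Hom(\Psi A,Q)=0$ for all $A$. In particular $\Hom(\cO_y[i],Q)=0$ for all $y$ and $i$. Hence $Q=0$, and $B$ lies in the image of $\Psi$. This proves Theorem (3.1).

\end{document}
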